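\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Optimal Rates of Convergence to Stationarity for\\ Reflected Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
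\maketitle

\begin{abstract}
We show that every stable Harrison--Reiman reflected Brownian motion (RBM) converges to stationarity at an exponential rate of at least $c/T_*$. Here $c$ is an absolute constant and $T_*$ is the time that the noiseless network needs to empty when it starts from the stationary mean. A matching lower bound identifies $T_*$, up to absolute constants, as the mixing time of the workload marginals. Under the uniformity conditions of Blanchet and Chen, the rate does not depend on the dimension $d$, and the relaxation time is $O(\log d)$. This order is optimal, and so is its dependence on the constants in the conditions. The best earlier bound was $O((\log d)^2)$. For the Atlas model we obtain the exact order $d^2\log d$, in place of the bound $O(d^6(\log d)^2)$.
\end{abstract}

\section{Introduction}

Reflected Brownian motion (RBM) in the orthant, as constructed by Harrison and Reiman \cite{HR}, is the heavy-traffic limit of open single-class queueing networks \cite{HW,CY}. It also describes the gaps between ranked Brownian particles \cite{PP}. Its stationary distribution is seldom explicit. Steady-state quantities are therefore often estimated by simulation, and one must decide how much of the run to discard. For a large network, this amounts to asking how the speed of convergence depends on the dimension $d$.

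We answer this question up to absolute constants. Let $T_*$ be the time in which the network, with the noise switched off, empties from the state $E\bY(\infty)$. We prove that the effect of the initial condition decays like $\exp(-ct/T_*)$ and that a time of order $T_*$ is needed (Theorem \ref{thm:general}). Stability is the only assumption on the Harrison--Reiman data. Under the uniformity conditions of Blanchet and Chen \cite{BC}, $T_*$ is bounded in $d$, and we deduce that the worst-case relaxation time is of order exactly $\log d$ (Theorem \ref{thm:BC}). We also find the order of the relaxation time of the Atlas model (Theorem \ref{thm:atlas}), and we transfer the upper bounds to total variation (Corollary \ref{cor:TV}).

Geometric ergodicity of RBM, without explicit rates, is proved in \cite{BL,Sar}. The first bound that tracks the dimension is that of Blanchet and Chen \cite{BC}, whose relaxation time is $O(d^4(\log d)^3)$. The work closest to ours is by Banerjee and Budhiraja \cite{BB}. Under the same conditions they obtain an exponential rate of order $1/\log d$ and a relaxation time $O((\log d)^2)$, and for the Atlas model they obtain $O(d^6(\log d)^2)$. To our knowledge these are the best previous bounds. Banerjee and Brown \cite{BBr} prove dimension-free bounds for the first few coordinates. Under conditions like those of \cite{BC}, and with a banded routing matrix, their bound is of order $\exp(-ct/\log t)$. The arguments of \cite{BC,BB} wait for all $d$ coordinates to visit zero, and in general one such round already takes time $\log d$. We wait only for the coordinates met by a single random walk.

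For Monte Carlo methods, our results say that a warm-up period of length $O(\log d)$ controls the initial bias. The multilevel algorithm of \cite{BCGS}, which relies on \cite{BB}, uses periods of length $O((\log d)^2)$.

Section \ref{sec:main} contains the notation, the statements and an outline of the proof. The three steps of the proof occupy Sections \ref{sec:step1} to \ref{sec:step3}. Section \ref{sec:final} describes what remains open.

\section{Notation, Assumptions and Main Results}\label{sec:main}

\subsection{Notation}

Vectors are boldface columns, $\one$ is the vector of ones, and inequalities between vectors hold coordinatewise. The Euclidean norm is $|\cdot|$, and $1(\cdot)$ is an indicator. We call $1,\dots,d$ the stations. For a set $S$ of stations and a vector $g$, we put $g_S=\max_{j\in S}g_j$.

We write $d_W$ and $d_1$ for the Wasserstein distances of order one associated with $\|\cdot\|_\infty$ and $\|\cdot\|_1$. For any coupling,
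\[
d_W(\mathbf U,\mathbf U')\le d_1(\mathbf U,\mathbf U')\le E\|\mathbf U-\mathbf U'\|_1 .
\]

\subsection{Definition of RBM, and Assumptions}

Let $Q\ge0$ be a substochastic $d\times d$ matrix with $Q^n\to0$, and let $R=I-Q^\top$. Then $R^{-1}=\sum_{n\ge0}(Q^\top)^n\ge I$ and $\one^\top R\ge0$. Given $\by\ge\zero$ and an input $\bX$ with $\bX(0)=\zero$, the Skorokhod problem asks for
\[
\bY(t)=\by+\bX(t)+R\bL(t)\ge\zero,
\]
where $\bL(0)=\zero$ and each $L_i$ is nondecreasing and grows only when $Y_i=0$. We use two known facts.

\begin{itemize}
\item[F1)] The problem has a unique solution for each right-continuous input with left limits. The solution is continuous if the input is, and it is a Lipschitz function of $\by+\bX$ in the uniform norm on bounded intervals (\cite{HR}, \cite[Chapter 7]{CY}).
\item[F2)] If $\by\le\by'$ and $\bX'-\bX$ is nondecreasing, then $\bY\le\bY'$ (\cite{KW,KR}).
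\end{itemize}

The RBM $\bY(t;\by)$ is the solution for $\bX(t)=\bmu t+C\bB(t)$, where $\bB$ is a standard Brownian motion in $\mathbb R^d$. The covariance matrix $\Sigma=CC^\top\ne0$ may be singular, and we write $\sigma_i^2=\Sigma_{ii}$. All initial states are driven by the same $\bB$. Throughout we assume the stability condition
\[
\bnu:=-R^{-1}\bmu>\zero .
\]
We denote by $\bY(\infty)$ a stationary vector independent of $(\bB(t):t\ge0)$.

The vector $\bW=R^{-1}\bY$ records, for each station, the work in the whole network that the station will eventually have to do. The number $\nu_i$ is the spare capacity of station $i$. Define
\[
\tau(\by)=\max_i\frac{(R^{-1}\by)_i}{\nu_i},\qquad \bm=E\bW(\infty),\qquad T_*=\tau(E\bY(\infty))=\max_i\frac{m_i}{\nu_i}.
\]
When $C=0$, the network started at $\by$ empties at time $\tau(\by)$.

The following conditions are used only for Theorem \ref{thm:BC}.

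\medskip
\textbf{A1) Bounded routing:} $\|R^{-1}\one\|_\infty\le b_1$.

\textbf{A2) Uniform stability:} $\bnu\ge\delta_0\one$, where $\delta_0>0$.

\textbf{A3) Bounded variances:} $\sigma_i^2\le b_0$ for every $i$.
\medskip

They are weaker than the conditions of \cite{BC}. That paper requires $\|\one^\top Q^n\|_\infty\le\kappa_0(1-\beta_0)^n$, which gives A1) with $b_1=\kappa_0/\beta_0$, and it also requires $\sigma_i^2\ge1/b_0$.

Two definitions of the relaxation time are in use, the first from \cite{BC} and the second from \cite{BB}. We treat both:
\begin{align*}
t_{\rm rel}(\by)&=\inf\{t\ge0:\ d_W(\bY(t;\by),\bY(\infty))\le\tfrac12d_W(\by,\bY(\infty))\},\\
t_{\rm abs}(\by)&=\inf\{t\ge0:\ d_1(\bY(t;\by),\bY(\infty))\le\tfrac12\}.
\end{align*}

\subsection{The Main Results: Statement}

\begin{thm}\label{thm:general}
Every stable RBM as above has a unique stationary distribution, and $0<T_*<\infty$.

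(i) For $\by\ge\zero$ and $t\ge2\tau(\by)$, put
\[
\varepsilon(t)=500\exp\Big(-\frac{t-2\tau(\by)}{6000\,T_*}\Big).
\]
Then
\begin{equation}\label{eq:l1}
E\|\bY(t;\by)-\bY(t;\bY(\infty))\|_1\le\varepsilon(t)\,E\|\bY(\infty)\|_1 .
\end{equation}
Moreover, for every $i$, both $E|Y_i(t;\by)-Y_i(t;\bY(\infty))|$ and $E|W_i(t;\by)-W_i(t;\bY(\infty))|$ are at most $\varepsilon(t)\,m_i$.

(ii) Let $t_{\rm mix}$ be the infimum of the times $t$ at which $d_1(W_i(t;\by),W_i(\infty))\le m_i/2$ for all $i$ and all $\zero\le\by\le2E\bY(\infty)$. Then
\[
T_*/2\le t_{\rm mix}\le42000\,T_* .
\]
\end{thm}

\begin{thm}\label{thm:BC}
Assume A1) to A3), and put
\[
T_0=\frac{b_0b_1^2}{2\delta_0^2},\qquad\gamma=\frac{b_0b_1}{2\delta_0},\qquad t_{\by}=\frac{2b_1\|\by\|_\infty}{\delta_0}.
\]

(i) For all $d$, all $\by\ge\zero$ and all $t\ge t_{\by}$,
\begin{align*}
d_W(\bY(t;\by),\bY(\infty))\le d_1(\bY(t;\by),\bY(\infty))&\le500\,\gamma d\,\exp\Big(-\frac{t-t_{\by}}{6000\,T_0}\Big),\\
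\max_iE|Y_i(t;\by)-Y_i(t;\bY(\infty))|&\le500\,\gamma b_1\exp\Big(-\frac{t-t_{\by}}{6000\,T_0}\Big).
\end{align*}

(ii) There is an absolute constant $c$ such that
\[
t_{\rm abs}(\by)\le t_{\by}+6000\,T_0\log(1+1000\gamma d),\qquad
t_{\rm rel}(\by)\le c\,\big(t_{\by}+T_0\log(2b_1d)\big).
\]
In particular, both are $O(\log d)$ when $b_0,b_1,\delta_0$ are fixed and $\|\by\|_\infty=O(\log d)$.

(iii) For all $b_0,\delta_0>0$, $b_1\ge1$ and $d\ge2$, some RBM satisfying A1) to A3) has $t_{\rm rel}(\zero)\ge T_0\log(d)/256$. The same lower bound holds for $t_{\rm abs}(\zero)$ if $\gamma\log d\ge4$. When $b_0\ge1$ and $b_1>1$, this RBM also satisfies the conditions of \cite{BC}.
\end{thm}

\textbf{Remark:} The constants in A1) to A3) may depend on $d$ in any way. For $d\ge b_1$, parts (ii) and (iii) show that the largest possible value of $t_{\rm rel}(\zero)$ is $b_0b_1^2\delta_0^{-2}\log d$, up to absolute constants.

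\medskip
In the Atlas model, $\bar d=d+1$ particles perform independent standard Brownian motions, and whichever is lowest receives a unit upward drift. The gaps form the RBM with $Q_{ij}=\frac12 1(|i-j|=1)$, $\Sigma=2R$ and $\bmu=(-1,0,\dots,0)^\top$. Here $T_*\sim\frac12d^2\log d$, so \eqref{eq:l1} already gives $t_{\rm abs}(\zero)=O(d^2(\log d)^2)$. Reversibility lets us remove one logarithm.

\begin{thm}\label{thm:atlas}
For the Atlas model, $\tau(\by)=\sum_jjy_j$, and for $t\ge2\tau(\by)$,
\[
E\|\bY(t;\by)-\bY(t;\bY(\infty))\|_1\le4\bar d^{\,3/2}\exp\Big(-\frac{t-2\tau(\by)}{32\,\bar d^{\,2}}\Big).
\]
On the other hand, $d_1(\bY(t;\zero),\bY(\infty))\ge\frac14\bar d\log\bar d$ for $t\le\bar d^{\,2}\log(\bar d)/128$. Hence the supremum of $t_{\rm abs}(\by)$ over $\|\by\|_\infty\le1$ is of order $d^2\log d$ as $d\to\infty$.
\end{thm}

\begin{corollary}\label{cor:TV}
Suppose that the smallest eigenvalue $\lambda$ of $\Sigma$ is positive. Let $\|\by\|_\infty=O(1)$. The total variation distance between $\bY(t;\by)$ and $\bY(\infty)$ falls below $1/4$ in time $O(\log d)$ under A1) to A3) with fixed constants and $\lambda\ge d^{-O(1)}$. For the Atlas model it does so in time $O(d^2\log d)$.
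\end{corollary}

\subsection{The Main Results: Strategy of the Proof}

\textbf{Step 0:} As in \cite{BC,BB}, we drive all processes by one Brownian motion. We also use two stationary RBMs whose drifts are reduced to $\bmu/2$ and $\bmu/4$. By Brownian scaling, their marginal laws are those of $2\bY(\infty)$ and $4\bY(\infty)$.

\textbf{Step 1:} We bound the difference of two solutions by the survival probability of a killed walk that runs backward in time. The walk waits at a station until it finds that station empty, and then jumps. Lemma \ref{lem:walk} gives this bound. The same lemma shows that the walk is likely to die soon if it sits where the RBM with drift $\bmu/2$ is not unusually large.

\textbf{Step 2:} We show that the walk cannot keep finding large values. This has three parts.

\textbf{Step 2.1 (isoperimetry):} A shift of the Brownian path with small energy raises the workloads only during a small amount of time, and the exceptional times are the same for all stations. The Gaussian isoperimetric inequality then shows that large values along a prescribed route are exponentially unlikely.

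\textbf{Step 2.2 (light sets):} The walk chooses its route after seeing the Brownian path, and it may visit very many stations. We cut its sequence of stations into a geometric number of sets, on each of which the maximal workload is typically moderate. The cuts do not depend on the Brownian path. A union bound over these sets replaces the union bound over all $d$ stations.

\textbf{Step 2.3 (geometric trials):} At each inspection that finds a moderate value, the walk dies before the next inspection with probability at least $1/2$.

\textbf{Step 3:} We choose the weights that define the walk and deduce the theorems.

\section{Step 1: Bounding the Difference of the Coupled Processes}\label{sec:step1}

We work with $\bW=R^{-1}\bY$, which takes values in the convex cone
\[
\cK=\{\bw:\ \bw\ge Q^\top\bw\}=R^{-1}\mathbb R_+^d\subseteq\mathbb R^d_+ .
\]
We say that $\bW$ is a \emph{solution with input} $\bZ$ if $R\bW$ solves the Skorokhod problem for the continuous input $R\bZ$. Then $W_j-Z_j$ is nondecreasing, and it is constant on every interval in whose interior $Y_j>0$.

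Fix $\bh\in\cK$ with $\bh>\zero$, for instance $R^{-1}\one$. The matrix $\hat Q_{ij}=Q_{ji}h_j/h_i$ is substochastic, and $\hat Q^n\to0$. Let $M$ be the Markov chain with these transition probabilities, with the missing mass sent to an absorbing state $0$. Functions on the stations are given the value zero at $0$. We write $P_i$ and $E_i$ for the law of the chain started at $i$, with everything else held fixed.

Let $\bW$ be a solution on $[s,\infty)$ and let $t\ge s$. The \emph{walk from $(i,t)$} is defined as follows. Put $M(0)=i$ and $t_0=t$. As long as $M(n)\ne0$, put
\[
t_{n+1}=\sup\{u\in[s,t_n]:\ Y_{M(n)}(u)=0\},\qquad\sup\emptyset=-\infty .
\]
For $r\in[s,t]$ define
\[
n(r)=\min\{n:\ M(n)=0\text{ or }t_{n+1}<r\},\qquad\Gamma(r)=M(n(r)),\qquad\rho_i(r,t)=P_i(\Gamma(r)\ne0).
\]
Thus $\Gamma(r)$ is the position of the walk at time $r$, and $\rho_i(r,t)$ is the probability that it survives back to time $r$.

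The index $n(r)$ is an almost surely finite stopping time of $M$, and it grows as $r$ decreases. If $\Gamma(r)=j\ne0$, then $Y_j>0$ on $[r,t_{n(r)}]$. By the strong Markov property, the walk then continues as a fresh walk from $(j,r)$.

\medskip
\textbf{Remark:} An auxiliary routing chain is used in \cite{BC}. Banerjee and Brown \cite{BBr} represent the derivative of the Atlas gap process by a random walk in the environment of boundary visits; see also \cite{MR,BCGS} for the derivative process. Our walk is a weighted, time-reversed relative of these. We need only an inequality, so no differentiability is involved.

\begin{lemma}\label{lem:walk}
Let $\bW$ be a solution with input $\bZ$, and let $\alpha\ge0$. Let $\bW':[s,t]\to\cK$ be continuous, with $\bW'(u)-\bZ(u)-\alpha u\bh$ nondecreasing in $u$. Put $\Delta_j=(W_j'-W_j)/h_j$. Then, for $r\in[s,t]$,
\[
\Delta_i(t)\ge E_i[\Delta_{\Gamma(r)}(r)]+\alpha(t-r)\rho_i(r,t).
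\]
\end{lemma}

The case $\alpha=0$ has two consequences. The first is the familiar \emph{comparison principle}: if $\bW'$ is continuous and $\cK$-valued, $\bW'-\bZ$ is nondecreasing and $\bW'(s)\ge\bW(s)$, then $\bW'\ge\bW$ from time $s$ on. The second is that, if $\bW'$ is another solution with the same input,
\begin{equation}\label{eq:diff}
W_i(t)-W_i'(t)\le h_i\,E_i\Big[\frac{W_{\Gamma(s)}(s)-W'_{\Gamma(s)}(s)}{h_{\Gamma(s)}}\,1(\Gamma(s)\ne0)\Big],
\end{equation}
where the walk is the one defined by $\bW$.

Now extend $\bB$ to a two-sided Brownian motion. For $\theta>0$ put $\bZ^\theta(u)=R^{-1}C\bB(u)-\theta\bnu u$. Let $\Phi^\theta_{s,t}(\bw)$ be the value at time $t$ of the solution with input $\bZ^\theta$ that starts from $\bw$ at time $s$. The case $\theta=1$ is our RBM. By comparison, the limit
\[
\bV^\theta(t)=\lim_{s\to-\infty}\Phi^\theta_{s,t}(\zero)\in[0,\infty]^d
\]
is increasing, exists for every continuous path of $\bB$, and is nonincreasing in $\theta$. This is the construction of Loynes \cite{Loy}.

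\begin{lemma}\label{lem:stat}
(a) Almost surely $\bV^\theta$ is finite and is a stationary solution with input $\bZ^\theta$. The vector $\bV^\theta(t)$ has the law of $\bV^1(0)/\theta$.

(b) If $\bv>\zero$ and $R^{-1}\bv\le\bnu$, then $\bV^1(0)\le R^{-1}\bY^+$, where each $Y_j^+$ is exponential with mean $\sigma_j^2/(2v_j)$.

(c) If $\tilde\sigma_i$ is the Euclidean norm of the $i$-th row of $R^{-1}C$, then $EV^1_i(0)\ge\tilde\sigma_i^2/(2\nu_i)$.

(d) For $t\ge2\tau(\by)$ we have $\bW(t;\by)\le\bV^{1/2}(t)$.
\end{lemma}

From now on we take $\bY(\infty)=R\bV^1(0)$, so that $\bW(t;\bY(\infty))=\bV^1(t)$. Parts (b) and (c) give $0<T_*<\infty$. Uniqueness of the stationary law will follow from \eqref{eq:l1}.

\begin{proof}[Proof of Lemma \ref{lem:walk}]
For $n\le n(r)$ put $\xi_n=\Delta_{M(n)}(t_n)+\alpha(t-t_n)$. Suppose that $n<n(r)$, and write $j=M(n)$. Since $Y_j>0$ on $(t_{n+1},t_n)$, the function $W_j-Z_j$ is constant on $[t_{n+1},t_n]$. Hence
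\[
\Delta_j(t_n)\ge\Delta_j(t_{n+1})+\alpha(t_n-t_{n+1}).
\]
At time $t_{n+1}$ we have $(R\bW)_j=0\le(R\bW')_j$, which says that
\[
\Delta_j(t_{n+1})\ge\sum_l\hat Q_{jl}\Delta_l(t_{n+1}).
\]
The time $t_{n+1}$ is determined by $M(0),\dots,M(n)$. So $\xi_{n\wedge n(r)}$ is a bounded supermartingale, and $\Delta_i(t)\ge E_i\xi_{n(r)}$.

If $\Gamma(r)=0$, then $\xi_{n(r)}\ge0$. If $\Gamma(r)=j\ne0$, then $Y_j>0$ on $[r,t_{n(r)}]$, and therefore $\xi_{n(r)}\ge\Delta_j(r)+\alpha(t-r)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
Part (b) is the domination by orthogonal reflection of \cite{HW,KW}. Reflect each coordinate of $C\bB(u)-\bv u$ separately, starting from zero at time $s$, and call the result $\bY^{+,s}$. The path $R^{-1}\bY^{+,s}$ lies in $\cK$, and $R^{-1}\bY^{+,s}-\bZ^1$ is nondecreasing. By comparison, $\Phi^1_{s,0}(\zero)\le R^{-1}\bY^{+,s}(0)$. As $s\to-\infty$, the coordinate $Y_j^{+,s}(0)$ increases to the all-time supremum of a Brownian motion with drift $-v_j$ and variance $\sigma_j^2$. This proves (b).

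For (a), the process $\theta\bZ^\theta(u/\theta^2)$ has the law of $\bZ^1(u)$. Hence
\begin{equation}\label{eq:scale}
\theta\,\Phi^\theta_{s/\theta^2,\,t/\theta^2}(\bw/\theta)\overset{D}{=}\Phi^1_{s,t}(\bw).
\end{equation}
This gives the law of $\bV^\theta(t)$, and (b) gives finiteness at integer times. By F1) we may pass to the limit in the flow property to get $\bV^\theta(t)=\Phi^\theta_{s,t}(\bV^\theta(s))$. Stationarity follows from that of the increments of $\bB$.

For (c), note that $V_i^1(0)\ge\sup_{u\le0}(Z_i^1(0)-Z_i^1(u))$, and the right side has the stated mean.

For (d), put $s=2\tau(\by)$ and $\bw=R^{-1}\by$; we may assume $\by\ne\zero$. The path $\bV^{1/2}(u)+(1-u/s)^+\bw$ lies in $\cK$ and starts above $\bw$. Its difference with $\bZ^1$ is nondecreasing, because $\bw/s\le\bnu/2$. The comparison principle finishes the proof.
\end{proof}

\section{Step 2: Isoperimetry, Light Sets, and Geometric Trials}\label{sec:step2}

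In this section we fix a deterministic vector $\bh$ and a number $T$ such that
\begin{equation}\label{eq:h}
\bh\in\cK,\qquad\bh>\zero,\qquad\bm\le\bh\le T\bnu .
\end{equation}
The chain $M$ starts at an arbitrary station $i$ and is independent of $\bB$. The symbols $P$ and $E$ average over both. Our goal is the following estimate.

\begin{proposition}\label{prop:survive}
Let $\bW$ be a solution on $[s,\infty)$ with input $\bZ^1$, and suppose that $\bW(s)\le\bV^{1/2}(s)$. Then, for $t\ge s$,
\[
E\rho_i(s,t)\le3\exp\Big(-\frac{t-s}{3000\,T}\Big).
\]
\end{proposition}

We state the auxiliary results first and prove them in Section \ref{sec:tech}. Define the stationary processes
\[
G_j(u)=V_j^{1/2}(u)/h_j,\qquad H_j(u)=V^{1/4}_j(u)/h_j .
\]
By Lemma \ref{lem:stat}(a), $EH_j(u)\le4$. We write $G_j(u;\omega)$ and $H_j(u;\omega)$ to display the path $\omega$ of $\bB$. For an absolutely continuous $f:\mathbb R\to\mathbb R^d$ with $f(0)=\zero$, put $\|f\|^2=\int|\dot f(u)|^2du$. The first lemma is deterministic.

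\begin{lemma}\label{lem:shift}
If $\|f\|<\infty$, there is a function $q:\mathbb R\to[0,4\|f\|^2]$ such that, for all $\omega$, $j$ and $u$,
\[
G_j(u;\omega+f)\le H_j(u;\omega)+q(u).
\]
The function $q(u)+u/(8T)$ is nondecreasing, and the set $\{q>0\}$ has Lebesgue measure at most $32T\|f\|^2$.
\end{lemma}

Call a set $S$ of stations \emph{light} if $P(H_S(0)>128)\le1/8$. Single stations are light, by Markov's inequality, and subsets of light sets are light. Put
\[
\ell=1024\,T,\qquad u_k=t-k\ell\quad(k\ge0).
\]

\begin{lemma}\label{lem:iso}
(a) If $S$ is any set of stations and $P(H_S(0)>z)\le1/2$, then for $x\ge0$,
\[
P(G_S(0)>z+x)\le e^{-x/8}P(H_S(0)>z).
\]

(b) If $S_0,\dots,S_{p-1}$ are deterministic light sets, then
\[
P\big(\#\{k<p:\ G_{S_k}(u_k)>256\}>p/2\big)\le\tfrac12e^{-4p}.
\]
\end{lemma}

Next we cut the trajectory of $M$. Put $\zeta_0=0$. Let $\zeta_{l+1}$ be the first $n>\zeta_l$ such that $M(n)\ne0$ and the set $\{M(\zeta_l),\dots,M(n)\}$ is not light, with $\zeta_{l+1}=\infty$ if there is no such $n$. Let $J$ be the number of finite $\zeta_l$. For $l<J$, the \emph{piece} $A_l$ is the set of stations visited at steps $\zeta_l\le n<\zeta_{l+1}$. The pieces are light, and they depend only on $M$.

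\begin{lemma}\label{lem:pieces}
For $l\ge0$ we have $P(J>l)\le4^{-l}$. Moreover, for each fixed $s$, the variable $G^*=\max_nG_{M(n)}(s)$ satisfies $E[(G^*)^2]\le133^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:survive}]
Let $p=\lfloor(t-s)/\ell\rfloor$; we may assume $p\ge1$. By comparison, $\zero\le\bW\le\bV^{1/2}$ on $[s,\infty)$. Since $\bnu/2\ge\bh/(2T)$, Lemma \ref{lem:walk} applies with $\bW'=\bV^{1/2}$ and $\alpha=1/(2T)$, and in that case $0\le\Delta_j\le G_j$. It gives
\begin{equation}\label{eq:trial}
\rho_j(u_{k+1},u_k)\le\frac{G_j(u_k)}{\alpha\ell}=\frac{G_j(u_k)}{512}\qquad(k<p).
\end{equation}

Consider the walk from $(i,t)$. Call $k<p$ \emph{good} if $G_{\Gamma(u_k)}(u_k)\le256$, and \emph{bad} otherwise. Let $g_k$ be the number of good indices below $k$. By \eqref{eq:trial} and the Markov property of the walk, $2^{g_k}1(\Gamma(u_k)\ne0)$ is a supermartingale under $P_i$, for almost every path of $\bB$. Therefore
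\[
P(\Gamma(u_p)\ne0,\ g_p\ge p/2)\le2^{-p/2}.
\]

Suppose instead that $\Gamma(u_p)\ne0$ and more than $p/2$ indices are bad. Let $l_k$ be defined by $\zeta_{l_k}\le n(u_k)<\zeta_{l_k+1}$. Then $0\le l_0\le\dots\le l_{p-1}<J$, and $G_{A_{l_k}}(u_k)>256$ for every bad $k$. Given $M$, the pieces are deterministic light sets, and there are
\[
\binom{p+J-1}{p}\le2^{p+J-1}
\]
possible sequences $(l_k)$. Lemma \ref{lem:pieces} gives $E2^{J-1}\le\sum_{l\ge0}2^l4^{-l}=2$. By Lemma \ref{lem:iso}(b) and a union bound, the event under consideration has probability at most $2^pe^{-4p}\le2^{-p/2}$.

A walk that survives to time $s$ also survives to time $u_p$. Hence
\[
E\rho_i(s,t)\le2\cdot2^{-p/2}\le2\sqrt2\cdot2^{-(t-s)/(2048T)},
\]
and the claim follows because $2048/\log2<3000$.
\end{proof}

\subsection{Technical Proofs of the Lemmas Behind Proposition \ref{prop:survive}}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
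Put
\[
a(u)=4|\dot f(u)|^2-\frac1{8T},\qquad q(u)=\sup_{r\le u}\int_r^ua(x)\,dx .
\]
This is the content of a one-dimensional fluid queue. It is absolutely continuous, with $\dot q\ge a\ge-1/(8T)$ and $\dot q=a\,1(q>0)$ almost everywhere. Also $0\le q(u)\le4\int_{-\infty}^u|\dot f|^2$, so $q(-\infty)=0$. Integrating $\dot q$ over $[-x,x]$ and letting $x\to\infty$, we find that the measure of $\{q>0\}$, divided by $8T$, is at most $4\|f\|^2$.

By Lemma \ref{lem:stat}(c) and \eqref{eq:h}, $\tilde\sigma_j^2\le2\nu_jh_j$. Hence
\begin{equation}\label{eq:young}
(R^{-1}C\dot f)_j\le\sqrt{2\nu_jh_j}\,|\dot f|\le\frac{\nu_j}8+4h_j|\dot f|^2 .
\end{equation}
Fix $s$, and consider the $\cK$-valued path $\bW'(u)=\Phi^{1/4}_{s,u}(\zero;\omega)+q(u)\bh$. The difference $\bW'-\bZ^{1/2}(\cdot\,;\omega+f)$ is the sum of a nondecreasing path and an absolutely continuous path whose derivative is at least
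\[
\frac{\bnu}4-R^{-1}C\dot f+4|\dot f|^2\bh-\frac{\bh}{8T}\ \ge\ \frac{\bnu}8-\frac{\bh}{8T}\ \ge\ \zero .
\]
Here we used \eqref{eq:young} and \eqref{eq:h}. By comparison, $\Phi^{1/2}_{s,u}(\zero;\omega+f)\le\bW'(u)$. Now let $s\to-\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
We use the Gaussian isoperimetric inequality of Borell \cite{Bor}. Let $F$ be the standard normal distribution function, and let $\mathcal A$ be a Borel set of paths with $P(\mathcal A)\ge F(x)$. The inequality says that
\[
\mathcal A_r=\{\omega+f:\ \omega\in\mathcal A,\ \|f\|\le r\}
\]
has inner probability at least $F(x+r)$. For $x\ge0$ we have $1-F(x+r)\le e^{-r^2/2}(1-F(x))$. So, if $P(\mathcal A)\ge1/2$, every event disjoint from $\mathcal A_r$ has probability at most $e^{-r^2/2}P(\mathcal A^c)$.

For (a), take $\mathcal A=\{H_S(0)\le z\}$ and $r^2=x/4$. By Lemma \ref{lem:shift}, $G_S(0)\le z+x$ on $\mathcal A_r$.

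For (b), let $\mathcal A$ be the event that $H_{S_k}(u_k)>128$ for at most $p/4$ indices $k<p$. The expected number of such indices is at most $p/8$, so $P(\mathcal A)\ge1/2$. Take $r^2=8p$, and let $\omega\in\mathcal A$ and $\|f\|\le r$. If $q(u_k)>128=\ell/(8T)$, then $q>0$ on $[u_k,u_k+\ell)$. These intervals are disjoint, so this happens for at most $32Tr^2/\ell=p/4$ indices. By Lemma \ref{lem:shift}, $G_{S_k}(u_k;\omega+f)>256$ for at most $p/2$ indices. The event in (b) is therefore disjoint from $\mathcal A_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pieces}]
Since $\bV^{1/4}(0)\in\cK$, we have $\sum_l\hat Q_{jl}H_l(0)\le H_j(0)$. Thus, given $\bB$, the sequence $H_{M(n)}(0)$ is a nonnegative supermartingale. Let $A$ be the set of all stations visited by $M$. The maximal inequality gives
\[
P(H_A(0)>128)\le\frac{EH_i(0)}{128}\le\frac1{32}.
\]
If $A$ is not light, the conditional probability of this event given $M$ exceeds $1/8$. Hence $P(\zeta_1<\infty)=P(A\text{ is not light})\le1/4$. This holds for every initial station, and the $\zeta_l$ are stopping times of $M$. The strong Markov property gives $P(J>l)\le4^{-l}$.

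In particular $EJ\le4/3$. Condition on $M$ and apply Lemma \ref{lem:iso}(a) to each piece, with $z=128$. This gives $P(G^*>128+x)\le\frac16e^{-x/8}$. So $E[((G^*-128)^+)^2]\le128/6<25$, and the last claim follows from Minkowski's inequality.
\end{proof}

\section{Step 3: Concluding the Proofs}\label{sec:step3}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\bh$ and $T$ satisfy \eqref{eq:h}. Put $s=2\tau(\by)$ and $\bW^0(t)=\Phi^1_{s,t}(\zero)$. Let $\bW$ be either $\bW(\cdot\,;\by)$ or $\bV^1$. In both cases $\bW(s)\le\bV^{1/2}(s)$, by Lemma \ref{lem:stat}(d) and by monotonicity in $\theta$. We combine \eqref{eq:diff}, the Cauchy--Schwarz inequality, Lemma \ref{lem:pieces} and Proposition \ref{prop:survive} to get
\begin{equation}\label{eq:key}
E[W_i(t)-W_i^0(t)]\le h_i\,E[G^*1(\Gamma(s)\ne0)]\le133\sqrt3\,h_i\exp\Big(-\frac{t-s}{6000\,T}\Big).
\end{equation}
Take $\bh=\bm+\epsilon R^{-1}\one$ and $T=\max_ih_i/\nu_i$, and let $\epsilon\downarrow0$. Since $133\sqrt3<250$, we obtain $E[\bW(t)-\bW^0(t)]\le\frac12\varepsilon(t)\bm$.

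Write $\bY=R\bW$ and $\bY^0=R\bW^0$. By F2), $\bY\ge\bY^0$. Since $R^{-1}\ge I$, it follows that
\[
\zero\le\bY-\bY^0\le\bW-\bW^0,\qquad\|\bY-\bY^0\|_1=\one^\top R(\bW-\bW^0).
\]
Recall that $\one^\top R\ge0$ and $\one^\top R\bm=E\|\bY(\infty)\|_1$. Part (i) follows from the triangle inequality through $\bY^0$ or $\bW^0$. Since the law of $\bY(t;\by)$ converges to that of $\bY(\infty)$ for every $\by$, the stationary law is unique.

For (ii), if $\by\le2E\bY(\infty)$ then $\tau(\by)\le2T_*$. So (i) gives
\[
t_{\rm mix}\le(4+6000\log1000)T_*\le42000\,T_* .
\]
Conversely, take $\by=2E\bY(\infty)$ and a station $i$ with $m_i=T_*\nu_i$. Since $L_i\ge0$, we have $EW_i(t;\by)\ge2m_i-\nu_it$. This exceeds $m_i+m_i/2$ when $t<T_*/2$. \qed

\subsection{Proof of Theorem \ref{thm:BC}}

Apply Lemma \ref{lem:stat}(b) with $\bv=(\delta_0/b_1)\one$. Then $EY_j^+\le\gamma$, so
\[
\bm\le\bh:=\gamma R^{-1}\one\le\gamma b_1\one=T_0\delta_0\one\le T_0\bnu .
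\]
Thus $T_*\le T_0$ and $E\|\bY(\infty)\|_1\le\one^\top R\bh=\gamma d$. Also $2\tau(\by)\le t_{\by}$. Part (i) and the bound on $t_{\rm abs}$ now follow from Theorem \ref{thm:general}.

\medskip
\emph{The bound on $t_{\rm rel}$.} The initial distance $d_W(\by,\bY(\infty))=E\|\bY(\infty)-\by\|_\infty$ can be very small, so we need an estimate proportional to it. We use the above $\bh$, with $T=T_0$, and the norm $\|\bw\|_h=\max_i|w_i|/h_i$. For any vectors $\mathbf x$ and $\bw$,
\begin{equation}\label{eq:norms}
\|R^{-1}\mathbf x\|_h\le\|\mathbf x\|_\infty/\gamma,\qquad\|R\bw\|_\infty\le2\gamma b_1\|\bw\|_h ,
\end{equation}
where the second inequality uses $Q^\top\bh\le\bh$.

Let $\bw,\bw'\in\cK$ be deterministic. Inequality \eqref{eq:diff}, used in both directions, shows that $\Phi^1_{0,t}$ is nonexpansive for $\|\cdot\|_h$. Suppose in addition that both vectors have norm at most $K$. By Lemma \ref{lem:stat}(d), both solutions lie below $\bV^{1/2}$ at time $2KT_0$. A walk that survives to time $0$ survives to time $2KT_0$. So \eqref{eq:diff} and Proposition \ref{prop:survive}, summed over $i$ and the two directions, give
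\begin{equation}\label{eq:lip}
E\|\Phi^1_{0,t}(\bw)-\Phi^1_{0,t}(\bw')\|_h\le6d\,\|\bw-\bw'\|_h\,e^{-(t-2KT_0)/(3000T_0)}\qquad(t\ge2KT_0).
\end{equation}

Now put $\bw=R^{-1}\by$, and define
\[
g=\|\bV^1(0)\|_h,\qquad D=E\|\bV^1(0)-\bw\|_h,\qquad z=\|\bw\|_h+1+2D .
\]
By Markov's inequality, $P(g>z)\le D/(1+2D)\le\min(D,1/2)$. When $S$ is the set of all stations, $G_S(0)$ and $H_S(0)$ have the laws of $2g$ and $4g$. So Lemma \ref{lem:iso}(a) gives $P(g>2z+x)\le De^{-x/4}$ for all $x\ge0$.

Let $K=2z+x$. On $\{g>K\}$ we have $\|\bV^1(0)-\bw\|_h\le g$, because both vectors are nonnegative. Moreover $E[g\,1(g>K)]\le(K+4)De^{-x/4}$. Condition on $\bV^1(0)$, and use \eqref{eq:lip} when $g\le K$ and nonexpansiveness otherwise. Together with \eqref{eq:norms}, this yields
\[
d_W(\bY(t;\by),\bY(\infty))\le2b_1\Big(6d\,e^{-(t-2KT_0)/(3000T_0)}+(K+4)e^{-x/4}\Big)\,d_W(\by,\bY(\infty)).
\]
Take $x=c'\log(2b_1z)$, with $c'$ a large absolute constant, and $t=2KT_0+3000\,T_0\log(48b_1d)$. Each of the two terms in parentheses is then at most $1/(8b_1)$, so $t_{\rm rel}(\by)\le t$.

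Finally, $g\le\max_jY_j^+/\gamma$, so a union bound gives $Eg\le1+\log d$. Hence $z\le3\|\by\|_\infty/\gamma+3+2\log d$. Since $T_0\|\by\|_\infty/\gamma=t_{\by}/2$, part (ii) follows.

\medskip
\emph{The lower bound.} Let $\Pi$ be a permutation matrix with $k=\lfloor d/2\rfloor$ cycles and no fixed point. Put $Q=(1-1/b_1)\Pi$ and $\bmu=-(2\delta_0/b_1)\one$. Stations in the same cycle share a Brownian motion of variance $b_0$, and different cycles are independent. Then $R^{-1}\one=b_1\one$ and $\bnu=2\delta_0\one$, so A1) to A3) hold. If $b_0\ge1$ and $b_1>1$, the conditions of \cite{BC} hold with $\kappa_0=1$ and $\beta_0=1/b_1$.

Started from $\zero$, all coordinates in a cycle equal the same one-dimensional RBM. Its stationary law is exponential with mean $\gamma/2$. Thus
\[
d_W(\zero,\bY(\infty))=E\|\bY(\infty)\|_\infty=\frac\gamma2\sum_{j=1}^k\frac1j\ge\frac\gamma2\log\frac{d+1}2\ge\frac\gamma4\log d .
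\]
Each $Y_i(t;\zero)$ is stochastically smaller than the modulus of a centered normal variable of variance $b_0t$. So $E\|\bY(t;\zero)\|_\infty\le\sqrt{2b_0t\log d}$. Since $b_0T_0=2\gamma^2$, this is less than $\frac\gamma8\log d$ when $t<T_0\log(d)/256$. Testing with the function $\|\cdot\|_\infty$, we get for such $t$
\[
d_W(\bY(t;\zero),\bY(\infty))>\tfrac12d_W(\zero,\bY(\infty))\ge\tfrac\gamma8\log d .
\]
This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:atlas}}

For the Atlas model,
\[
(R^{-1})_{ij}=2\min(i,j)\,(\bar d-\max(i,j))/\bar d,\qquad\nu_i=2(\bar d-i)/\bar d .
\]
So $(R^{-1})_{ij}/\nu_i\le j$, with equality for $i=d$, and $\tau(\by)=\sum_jjy_j$. The stationary law $\pi$ is the product of exponential laws with rates $\nu_j$ \cite{PP}. The process is reversible, with Dirichlet form $\mathcal E(\varphi)=\frac12\int\nabla\varphi^\top\Sigma\nabla\varphi\,d\pi$ \cite[Sections 2.1--2.2]{IPS}.

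\medskip
\emph{The spectral gap.} As in \cite{IPS}, we start from the Poincar\'e inequality for a product of exponential laws:
\[
\operatorname{Var}_\pi\varphi\le\sum_j\frac4{\nu_j^2}\int(\partial_j\varphi)^2d\pi=\bar d^{\,2}\sum_j\int\Big(\frac{\partial_j\varphi}{\bar d-j}\Big)^2d\pi .
\]
For a vector $a$, with $a_0=a_{\bar d}=0$, Hardy's inequality gives
\[
\sum_{j=1}^d\Big(\frac{a_j}{\bar d-j}\Big)^2\le4\sum_{j=0}^d(a_{j+1}-a_j)^2=4a^\top\Sigma a .
\]
Hence $\operatorname{Var}_\pi\varphi\le8\bar d^{\,2}\mathcal E(\varphi)$. Fix $u\ge0$ and put $\psi(\by)=E\|\bY(u/4;\by)\|_1$. Since $\operatorname{Var}\|\bY(\infty)\|_1\le\bar d^{\,2}$, we obtain
\begin{equation}\label{eq:var}
(\operatorname{Var}_\pi\psi)^{1/2}\le\bar d\,\exp\big(-u/(32\bar d^{\,2})\big).
\end{equation}

\emph{From variance to coupling.} Put $s=2\tau(\by)$ and $t=s+u$. Lemma \ref{lem:walk} is a pathwise statement, so we may use it with the random weights $\bh=\bV^{1/2}(s)$. Let $\overline{\bW}=\Phi^1_{s,\cdot}(\bh)$ and $\bW^0=\Phi^1_{s,\cdot}(\zero)$. Both $\bW(\cdot\,;\by)$ and $\bV^1$ lie between these two solutions. As in the proof of Theorem \ref{thm:general},
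\[
\|\bY(t;\by)-\bY(t;\bY(\infty))\|_1\le2\,\one^\top R\,(\overline{\bW}(t)-\bW^0(t)).
\]
Let $\bar\rho_i$ and $\rho_i$ be the probabilities of surviving from $(i,t)$ back to time $s$, for the walks defined by $\overline{\bW}$ and by $\bV^{1/2}$ respectively. Since $\bmu\le\zero$, F2) gives $R\overline{\bW}\le R\bV^{1/2}$. So every zero of a coordinate of $R\bV^{1/2}$ is a zero of the same coordinate of $R\overline{\bW}$. By induction, for the same trajectory of $M$, each $t_n$ is at least as large for the first walk as for the second. Therefore $\bar\rho_i\le\rho_i$.

For $0<\epsilon<1$, inequality \eqref{eq:diff} and Lemma \ref{lem:walk} now give
\[
\overline W_i(t)-W_i^0(t)\le h_i\bar\rho_i\le h_i\rho_i\le\frac1\epsilon\big(\Phi^{1/2}_{s,t}((1+\epsilon)\bh)-\Phi^{1/2}_{s,t}(\bh)\big)_i .
\]
The vector $\bh$ has the law of $2\bW(\infty)$ and is independent of the increments of $\bB$ after time $s$. By \eqref{eq:scale},
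\[
E\|\bY(t;\by)-\bY(t;\bY(\infty))\|_1\le\frac4\epsilon\,E\big[\psi((1+\epsilon)\bY(\infty))-\psi(\bY(\infty))\big].
\]
The density of $(1+\epsilon)\bY(\infty)$ with respect to $\pi$ has variance $(1-\epsilon^2)^{-d}-1$ under $\pi$. Apply the Cauchy--Schwarz inequality and let $\epsilon\downarrow0$. The right side is then at most $4\sqrt d\,(\operatorname{Var}_\pi\psi)^{1/2}$, and \eqref{eq:var} gives the upper bound.

\medskip
\emph{The lower bound.} We have $E\|\bY(\infty)\|_1=\sum_j1/\nu_j\ge\frac12\bar d\log\bar d$. By F2), $\|\bY(t;\zero)\|_1$ is at most the corresponding quantity with no drift. The latter has the law of the range of $\bar d$ independent centered normal variables of variance $t$. So $E\|\bY(t;\zero)\|_1\le2\sqrt{2t\log\bar d}$, which is at most $\frac14\bar d\log\bar d$ for $t\le\bar d^{\,2}\log(\bar d)/128$. \qed

\subsection{Proof of Corollary \ref{cor:TV}}

We use the standard method of coupling by a change of drift to show that
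\begin{equation}\label{eq:TV}
d_{TV}(\bY(1;\by),\bY(1;\by'))\le\frac{\|\by-\by'\|_1}{2\sqrt\lambda}.
\end{equation}
First, the flow is nonexpansive for $\|\cdot\|_1$. Indeed, if $\by'\le\by$, the comparison principle gives $\bW(t;\by)\le\bW(t;\by')+R^{-1}(\by-\by')$; multiply by $\one^\top R$ and use F2). In general, bracket $\by$ and $\by'$ between their coordinatewise minimum and maximum.

For $0\le k\le p$ put $\by_k=\by'+(k/p)(\by-\by')$. Consider the path that equals $\bY(\cdot\,;\by_{k+1})$ on $[k/p,(k+1)/p)$, for each $k<p$, and that ends at $\bY(1;\by)$. It solves the Skorokhod problem whose free path is $\by'+\bX$ plus adapted jumps at the times $k/p$. Each jump has $\|\cdot\|_1$-norm at most $\|\by-\by'\|_1/p$.

Spread each jump uniformly over the following interval of length $1/p$. By F1), the terminal value of the new solution tends to $\bY(1;\by)$ as $p\to\infty$. The new input is $\bX$ plus an adapted drift of Euclidean norm at most $\|\by-\by'\|_1$. By Girsanov's theorem, its relative entropy with respect to the law of $\bX$ is at most $\|\by-\by'\|_1^2/(2\lambda)$. Pinsker's inequality and the lower semicontinuity of total variation under weak convergence give \eqref{eq:TV}.

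By the Markov property,
\[
d_{TV}(\bY(t+1;\by),\bY(\infty))\le\frac{d_1(\bY(t;\by),\bY(\infty))}{2\sqrt\lambda}.
\]
Now apply Theorems \ref{thm:BC} and \ref{thm:atlas}, noting that $\lambda=2-2\cos(\pi/\bar d)$ is of order $d^{-2}$ for the Atlas model. \qed

\section{Conclusions and Final Remarks}\label{sec:final}

For every stable Harrison--Reiman RBM, the workload marginals mix in a time comparable to $T_*$. Under A1) to A3), $T_*$ is bounded, so each station equilibrates in bounded time. The factor $\log d$ in the relaxation time is the cost of asking all stations to be close to equilibrium at once. It is already present for independent stations, the case $Q=0$ discussed in \cite{BC}. The lower bound in Theorem \ref{thm:BC} concerns the worst network in the class, and particular networks can be faster.

Theorem \ref{thm:general} turns any bound on stationary means into a rate of convergence. Lemma \ref{lem:stat}(b) provides such a bound in terms of $(\bmu,\Sigma,R)$, and product-form networks provide exact values. We have not tried to optimize the numerical constants.

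Two questions are left open. First, $1/T_*$ need not be the order of the asymptotic exponent as $t\to\infty$ for a given network. For the Atlas model that exponent is larger by a factor of order at least $\log d$, and we do not have a formula for it in general. Second, the walk requires $Q\ge0$. Our argument therefore does not apply to the more general reflection matrices that arise from multiclass networks.

\end{document}
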